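# Ising criticality at the charge-density-wave transition of the interacting SSH4 chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nature of the transition from topological insulator to charge density wave (CDW) in the half-filled spinless SSH4 chain when one hopping dominates. We prove that there is a critical repulsion $V_c\simeq4\sqrt{t_2t_4}$ at which the ground-state energy is continuously differentiable and its second derivative diverges logarithmically. The transition is therefore of second order, in contrast to the third order inferred numerically at moderate hopping ratio. The chain is gapped on both sides, with one ground state below $V_c$ and two above. Throughout the critical window, every low-lying level converges to the corresponding level of the Ising field theory. In particular, the central charge is exactly $1/2$ and the lowest scaling dimensions are $1/8$ and $1$.

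## I. Introduction

The Su-Schrieffer-Heeger (SSH) chain [1] is the simplest setting in which band topology competes with interactions. Its extension to four sites per cell, the SSH4 model, can be realized in optical superlattices. Without interactions it is a topological insulator (TI) when $|t_1t_3|<|t_2t_4|$ and a trivial band insulator (BI) when the inequality is reversed [2].

Zhou, Pan and Jia [3] added a nearest-neighbor repulsion $V$ and found by DMRG that both insulators give way to a CDW. On the line $t_1=t_3=t_4=1$, at $t_2=1.6$, they fitted a central charge $0.46$ and concluded that the transition is continuous and of third order. For the ordinary SSH chain, a variational study had suggested a first-order transition in part of the phase diagram [4].

Ising behavior has long been expected at such boundaries, from the Ashkin-Teller chain [5] and from bosonization [6,7]. Numerical work on SSH-type chains supports it [8,9], but none of these arguments is a proof. On the rigorous side, the classical Ashkin-Teller model is known to have two distinct transitions at strong four-spin coupling [10]. Ising universality has been established for weak perturbations of the classical Ising model, including the central charge [11] and the energy and spin correlations [12,13]. Those results start from a nearly free model. The CDW transition occurs at strong interaction, and we know of no earlier proof of its universality class.

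In this paper we give such a proof when one hopping is large. The regime includes the line studied in Ref. [3], for large $t_2$. We obtain the order of the transition, the amplitude of the singularity, the gap on both sides and the whole low-energy spectrum. We first remove the high-energy states exactly, by a polymer expansion in the spirit of Ref. [14] with Grassmann-valued weights. We then apply a convergent fermionic renormalization group of the type developed in Refs. [11,12,15].

## II. Model and Hamiltonian

We consider $N=L/2$ spinless fermions on a periodic or antiperiodic ring of $L=4\ell$ sites,

$$H=\sum_{j=1}^{L}t_j(c_j^\dagger c_{j+1}+\mathrm{H.c.})+V\sum_{j=1}^L(\hat n_j-\tfrac12)(\hat n_{j+1}-\tfrac12),\qquad t_{j+4}=t_j\ge0. \tag{1}$$

At half filling this differs from the Hamiltonian of Ref. [3] by the constant $VL/4$.

Set $Z_j=(-1)^j(2\hat n_j-1)$, and let $X_j$ flip $Z_j$. A Jordan-Wigner transformation and a choice of signs give

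$$H=-\sum_j\Big[KZ_jZ_{j+1}+\tfrac12t_jX_jX_{j+1}(1+Z_jZ_{j+1})\Big],\qquad K=V/4. \tag{2}$$

For periodic fermions one hopping has the opposite sign, and we place it on a $t_3$ bond. The CDW is the ferromagnetic state of the $Z_j$. Its two patterns are exchanged by the particle-hole symmetry $\mathcal P=\prod_jX_j$.

We study (2) on the full spin space. Section IV H shows that all the low-lying levels are half filled.

## III. Order parameters

We use three diagnostics. The first is the ground-state energy per site $e(V)$ in the thermodynamic limit, whose derivatives fix the order of the transition. The second is the number and $\mathcal P$-parity of the ground states. The third is the finite-size spectrum.

The reference spectrum is that of the transverse Ising chain [16],

$$H_I(g)=\sum_{x=1}^{\ell}h_x,\qquad h_x=-\sigma^x_x-g\,\sigma^z_x\sigma^z_{x+1}.$$

Let $\ell\to\infty$ with $\ell(g-1)\to s$, and subtract the bulk energy. In units of $2/\ell$, the levels tend to

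$$f_\pm(s)+\sum_{q\in F}\sqrt{s^2+4\pi^2q^2},\qquad f_\pm(s)=-\int_{\mathbb R}\frac{dp}{2\pi}\ln\big(1\pm e^{-\sqrt{p^2+s^2}}\big). \tag{3}$$

In the even sector one takes $f_+$, and $F$ runs over the subsets of $\mathbb Z+\frac12$ of even size. In the odd sector one takes $f_-$, and $F$ runs over the subsets of $\mathbb Z$ of odd size if $s\le0$ and of even size if $s>0$. The traces over each sector converge as well, by the free-fermion product formulas. Equation (3) is the spectrum of the Ising field theory on a circle.

## IV. Many-body quantum phases

### A. Main result

**Theorem.** *Fix $\Lambda>0$. Let $t_4>0$ and $0\le t_1,t_3\le\Lambda t_4$, and let $\eta=\sqrt{t_4/t_2}$ be smaller than a constant depending only on $\Lambda$. There are numbers*

$$V_c=4\sqrt{t_2t_4}\,[1+O(\eta)],\qquad v=8t_4[1+O(\eta)],\qquad \mu=\eta\,[1+O(\eta)]$$

*and an open interval around $V_c$ in which the half-filled chain (1) has the following properties.*

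*(i) $e(V)$ is continuously differentiable, and analytic for $V\ne V_c$. Moreover,*

$$e''(V)=-\frac{\mu^2}{2\pi v}\ln\frac1{|V-V_c|}+O(1). \tag{4}$$

*(ii) Fix $V\neq V_c$ and let $L$ be large. For $V<V_c$, one even level is exponentially close to $Le(V)$. For $V>V_c$, one even and one odd level are. All other levels lie higher by at least a constant times $|V-V_c|$.*

*(iii) Let $L\to\infty$ with $\mu L(V-V_c)/v\to s\in\mathbb R$. In each parity sector, the numbers $L[E_i-Le(V)]/v$ converge, level by level and with multiplicity, to the spectrum (3).*

Since $f_+(0)=-\pi/12$ and $f_-(0)=\pi/6$, at $V=V_c$ we obtain

$$E_0=Le-\frac{\pi v}{12L}+o(L^{-1}),\qquad \frac{L(E_i-E_0)}{2\pi v}\to0,\ \tfrac18,\ 1,\ \tfrac98,\ \tfrac98,\ 2,\dots$$

Thus the central charge is $1/2$. The scaling variable $s$ shows that $\nu=z=1$.

Section IV H identifies the two sides as the TI and the CDW. Translating the lattice gives the same theorem for any dominant hopping. If $t_1$ or $t_3$ dominates, it describes the BI-CDW transition.

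For the proof we set $t_4=1$, $M=1/\eta$ and $K=M\sqrt g$, and we allow complex $g$ with $|g-1|\le1/10$. The constants $C,\gamma>0$ are independent of $M,t_1,t_3$ and the system size.

### B. Heavy and light degrees of freedom

Cell $x$ consists of the weak dimer $(4x,4x+1)$ and the strong dimer $(4x+2,4x+3)$. Write its Hilbert space as $\mathbb C^2\otimes\mathbb C^8$. The *light* factor carries $\sigma^z_x=Z_{4x}$. The *heavy* factor carries the relative spins $r_i=Z_{4x}Z_{4x+i}$, $i=1,2,3$. Then $\mathcal P=\prod_x\sigma_x^x$.

Let $P_x$ project the heavy factor onto its vacuum,

$$\Omega=(|{+}{+}{+}\rangle+|{+}{-}{-}\rangle)/\sqrt2 .$$

**Lemma 1.** *For large $M$, a complex orthogonal transformation commuting with $\mathcal P$ brings $H$ to the form $\ell\cdot\mathrm{const}+\sum_x(Q_x+h_x+w_x)$. All terms are symmetric, $\mathcal P$-even, analytic in $g$ and real for real $g$. In addition:*

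*(a) $Q_x$ acts on cells $x,x+1$. The $Q_x$ are normal and commute with each other and with every $P_y$. They satisfy $Q_xP_x=0$ and $\mathrm{Re}\,Q_x\ge M(1-P_x)$.*

*(b) $w_x$ acts on cells $x-1,x,x+1$, and $\|h_x\|+\|w_x\|\le\Lambda'$ with $\Lambda'$ depending only on $\Lambda$. The compression of $w_x$ to the heavy vacuum has norm at most $C/M$.*

*Proof.* Let $F_x$ be the sum of the $t_2$ term in cell $x$ and the three $K$ terms touching its strong dimer. It commutes with $Z_{4x+1}$ and $Z_{4x+4}$. Put $\Sigma=Z_{4x+1}+Z_{4x+4}$.

On the two antialigned states of the strong dimer, $F_x$ is diagonal and of order $M$. On the two aligned states its eigenvalues are $-K\mp(t_2^2+K^2\Sigma^2)^{1/2}$. It is diagonalized there by a rotation $\mathcal R_x=1+O(1/M)$ controlled by $\Sigma$. The lowest eigenvalue is

$$\mathrm{const}-JZ_{4x+1}Z_{4x+4},\qquad J=\tfrac12\big(\sqrt{t_2^2+4K^2}-t_2\big)=g+O(M^{-2}).$$

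The other three eigenvalues exceed it by at least $t_2-CM\geq M$ in real part.

The $\mathcal R_x$ commute, and we conjugate $H$ by their product. Define $Q_x$ as the excitation energy of the strong dimer plus $K(1-Z_{4x}Z_{4x+1})$. These operators are simultaneously diagonal, and (a) follows.

The remaining terms have bounded norm. On the heavy vacuum, the $J$ term equals $-J\sigma_x^z\sigma^z_{x+1}$ and the rotated $t_4$ term compresses to $-\sigma^x_x+O(1/M)$. The rotated $t_1$ and $t_3$ terms reverse $r_1$ in one cell, so their compression vanishes. This proves (b). ∎

### C. Exact Grassmann action

Apply a Jordan-Wigner transformation to the light spins, with $\sigma^x_x=1-2a_x^\dagger a_x$. Each term in Lemma 1 becomes a sum of even local fermion operators tensored with heavy matrices.

Let $\mathcal Z_\alpha$, $\alpha\in\{AA,AP,PA,PP\}$, be the fermionic partition functions. The two letters specify antiperiodic or periodic conditions in space and in time. As usual,

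$$\mathrm{Tr}_{\rm even}e^{-\beta H}=\tfrac12(\mathcal Z_{AA}+\mathcal Z_{AP}),\qquad \mathrm{Tr}_{\rm odd}e^{-\beta H}=\tfrac12(\mathcal Z_{PA}-\mathcal Z_{PP}). \tag{5}$$

Take $\beta=\tau\ell'$ with $\ell'$ an integer, and put $\ell_*=\min(\ell,\ell')$. The time step $\tau$ is small but *fixed*, and no Trotter approximation is made.

Insert fermionic coherent states between the factors $e^{-\tau H}$. This gives two Grassmann variables $\psi_1,\psi_2$ at each point $z=(x,y)$ of the $\ell\times\ell'$ torus. They replace $a_x^\dagger,a_x$ in the normal-ordered form of the $y$th factor.

For $H_I$, normal ordering the evolution of each momentum pair gives the action $-\frac12\psi D_0\psi$, with

$$D_0(k;g)=\begin{pmatrix}-iq&e^{ik_0}-1/p\\ 1/p-e^{-ik_0}&iq\end{pmatrix},\qquad \det D_0=\frac{2(\cosh\tau\omega-\cos k_0)}{p}. \tag{6}$$

Here

$$\omega^2=4(1+g^2-2g\cos k_1),\quad p=\cosh\tau\omega+2(1-g\cos k_1)\frac{\sinh\tau\omega}{\omega},\quad q=\frac{2g\sin k_1\sinh\tau\omega}{\omega p}.$$

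Each time slice also carries the factor $\prod_{k_1}p^{1/2}$.

An *interaction* is an even, translation-invariant formal series

$$W=\sum_Xw(X)\prod_{i=1}^m\nabla^{\nu_i}\psi_{a_i}(z_i),$$

where $X$ lists the labels $(z_i,a_i,\nu_i)$ and $\nabla^{\nu_i}$ is a lattice derivative of order at most two. Let $|\nu|$ be the total number of derivatives and $\mathrm{len}(X)$ the length of the shortest lattice tree joining the $z_i$. Define

$$\|W\|_{\lambda,\rho,\kappa}=\inf\sum_{X:\,z_1=0}|w(X)|\,\rho^m\lambda^{2-m/2-|\nu|}e^{\kappa\,\mathrm{len}(X)/\lambda}, \tag{7}$$

where the infimum is over representations of the same series. A constant $\varphi$ per site contributes $\lambda^2|\varphi|$. On a torus we use the same norm with $\kappa=0$, and $\pi W$ denotes the periodization of $W$.

Time reflection $\Theta$ acts by $\psi_1(x,y)\mapsto i\psi_2(x,-y)$ and $\psi_2(x,y)\mapsto i\psi_1(x,-y)$. It represents transposition and leaves the action (6) invariant.

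**Lemma 2.** *Let $\tau$ be small, $\rho_0=\ln(1/\tau)$, and $M$ large depending on $\tau$. Then*

$$\mathcal Z_\alpha=e^{\ell\ell'\varphi_{\rm an}}\int d\psi\;e^{-\frac12\psi D_0\psi+\pi W+\mathcal E_0},$$

$$\|W\|_{1,\rho_0,1}\le C/M,\qquad \|\mathcal E_0\|_{1,\rho_0,0}\le Ce^{-\gamma\ell_*}.$$

*The number $\varphi_{\rm an}$ and the interaction $W$ do not depend on $\ell,\ell',\alpha$. They are analytic in $g$, real for real $g$, and continuous in $t_1,t_3$. Also, $W$ is $\Theta$-invariant and has no constant term.*

*Proof.* **One slice.** Expand $e^{-\tau H}$ in its Duhamel series around $\sum Q_x$. Collect the terms in which the set of indices of the vertices $h_x+w_x$ is exactly $I$. Also fix the sets $Y,Y'$ of excited heavy cells at the two ends of the slice. These sets agree outside $\bar I=I+\{-1,0,1\}$.

The resulting operator is supported on $S=(\bar I\cup Y)+\{0,1\}$ and factorizes over the connected components of $S$. Its norm is at most

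$$(e^{\tau\Lambda'}-1)^{|I|}e^{-\tau M|Y\setminus\bar I|}.$$

Since $|S|\le4|I|+2|Y\setminus\bar I|$, this is at most $\delta^{|S|}$, where

$$\delta=\max\{(e^{4\tau\Lambda'}-1)^{1/4},\,e^{-\tau M/4}\}.$$

Compare each factor with the corresponding factor for $H_I$, taken to be zero if $Y\cup Y'\neq\emptyset$. The difference is at most $CM^{-1}\delta^{|S|}$, with $C$ depending on $\tau$, for the following reasons.

- If $Y\setminus\bar I\ne\emptyset$, half of the exponential supplies the factor $1/M$.
- Otherwise, consider a term with $m$ vertices. An excitation during one of its $m+1$ time intervals reduces the time integral from $\tau^m/m!$ to at most $\tau^{m-1}/[(m-1)!M]$. The resulting factor $m(m+1)\le4^m$ is covered by the definition of $\delta$.
- If the heavy factor stays in its vacuum throughout, the difference contains a compressed $w_x$, and Lemma 1(b) applies.

**Polymers.** Stack the sets $S$ of all slices and call the connected components polymers. An excitation at the boundary between two slices belongs to both sets $S$, so the heavy trace factorizes over polymers. The normal-ordered symbols also factorize, because the factors are even and have disjoint supports.

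We obtain a hard-core gas whose activities $\zeta(\Gamma)$ are even Grassmann polynomials. Give them the $\ell^1$ norm with weight $\rho_0$ per field. An operator of norm one on $n$ modes has a symbol of norm at most $(8\rho_0^2)^n$. There are boundedly many choices of $I,Y$ and heavy states per site. If $\zeta_I$ denotes the activity for $H_I$, it follows that

$$\|\zeta\|,\|\zeta_I\|\le\vartheta^{|\Gamma|},\qquad \|\zeta-\zeta_I\|\le CM^{-1}|\Gamma|\vartheta^{|\Gamma|},$$

where $\vartheta$ is an absolute constant times $\rho_0^2\delta$. It is as small as we wish if $\tau$ is small and $\tau M$ is large.

For activities bounded by a sufficiently small constant to the power $|\Gamma|$, the cluster expansion converges absolutely. The clusters through a site, weighted by $e^{\text{size}}$, then have bounded total norm [17]. This estimate applies here because even Grassmann polynomials form a commutative Banach algebra.

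Apply it to $\zeta_I+\xi(\zeta-\zeta_I)$ for complex $|\xi|\le\gamma M$. By the Schwarz lemma, the cluster sums for $\zeta$ and $\zeta_I$ differ by $O(1/M)$. The exponential of the second sum is exactly the Gaussian symbol of $H_I$. Let $W$ be the nonconstant part of the difference, computed on $\mathbb Z^2$.

**Boundary conditions.** Clusters with fewer than $\ell_*/2$ sites have the same weight on the torus as on the plane. This remains true with a reversed $t_3$ bond, because the reversal can be moved by the unitaries $r_1r_2r_3$, which act on the heavy factor and fix $\Omega$. The larger clusters, and the error in replacing the momentum sum of $\ln p$ by an integral, make up $\mathcal E_0$. The remaining constants form $\varphi_{\rm an}$. Finally, $\Theta$-invariance holds because all terms in Lemma 1 are symmetric. ∎

### D. Renormalization group

We call a quadratic form *local* if its symbol is

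$$\chi(k;u)=(\chi_0+\chi_1u)\,\epsilon+i(S_0\sin k_0+S_1\sin k_1),\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$

with symmetric matrices $S_0,S_1$. Suppose an interaction depends analytically on $u$. Its projection $\mathrm{loc}\,W$ is the local form that agrees with the quadratic part of $W$ to first order in $(k,u)$.

Let $\chi$ be a small, complex, $\Theta$-invariant local form. Since $D_0(0;g)=(1-e^{2\tau(g-1)})\epsilon$, we set

$$g_c=1+\frac{\ln(1+\chi_0)}{2\tau},\qquad u=g-g_c,\qquad D=D_0(k;g_c+u)+\chi,\qquad W_0=W+\tfrac12\psi\chi\psi .$$

The total action is unchanged, and $D(0;0)=0$. The quadratic Taylor term of $\det D$ is close to $k_0^2+4\tau^2(k_1^2+u^2)$, and $\det D$ has no other real zero. For small $u$ and $\mathrm{Im}\,k$, therefore,

$$\mathrm{Re}\det D\ge\gamma|\mathrm{Re}\,k|^2-C(|\mathrm{Im}\,k|^2+|u|^2),\qquad |\mathrm{adj}\,D|\le C(|k|+|u|). \tag{8}$$

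Let $\lambda_n=B^n$ with $B$ large. Decompose the covariance as $D^{-1}=\sum_{n<\bar n}G_n+G_{\ge\bar n}$, where

$$G_n=\mathrm{adj}\,D\int_{\lambda_n^2}^{\lambda_{n+1}^2}e^{-t\det D}\,dt,\qquad G_{\ge\bar n}=D^{-1}e^{-\lambda_{\bar n}^2\det D}.$$

The lower limit of integration is $0$ when $n=0$.

Take $|u|<r/\lambda_n$ with $r\le1/B$, and $|\mathrm{Im}\,k_i|\le2/\lambda_{n+1}$. Then (8) gives

$$|G_n(k)|\le C\min(|k|^{-1},\lambda_{n+1})\,e^{-\gamma\lambda_n^2|\mathrm{Re}\,k|^2}.$$

Integrating and shifting the contour, we find that $G=G_n$ satisfies

$$\int\frac{d^2k}{(2\pi)^2}|k|^{2|\nu|}|G(k)|\le b^2\lambda^{-1-2|\nu|},\qquad |\nabla^\nu\nabla^{\nu'}G(z)|\le C\lambda^{-1-|\nu|-|\nu'|}e^{-2\kappa|z|/\lambda} \tag{9}$$

for $|\nu|,|\nu'|\le2$, with $\lambda=\lambda_n$ and $\kappa=1/B$. The constant $b$ is independent of $B$.

For $n=0$ we need the dependence of $b$ on $\tau$. At $\chi=u=0$, Eq. (6) gives $|G_0|\le|D_0^{-1}|\le C/(|k_0|+\tau|k_1|)$ with an absolute constant. Hence $b^2\le C\ln(1/\tau)$, again with an absolute constant, and this persists for small $\chi$ and $r$. Thus $b\le\rho_0/6$ when $\tau$ is small.

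For $n\ge1$ we fix a single $\rho_n=\rho\ge6b$, large enough to cover also the covariances $G_{\ge\bar n}$ used below. The parameters are chosen in this order: $\tau$, then $\rho$, then $B$, then $r$ and the allowed size of $\chi$, and finally $M$.

**Lemma 3.** *Suppose (9) holds with $b\le\rho/3$, and $\|W\|_{\lambda,\rho,\kappa}$ is small. Then the Gaussian integration $\ln\mathbb E_Ge^{W(\psi+\cdot)}$ has the form $e^{\Delta}W+\mathcal N(W)$, where $e^\Delta$ is Gaussian convolution and $\mathcal N$ is analytic. For every $\kappa'\geq0$,*

$$\|e^\Delta W\|_{\lambda,\rho/3,\kappa'}\le\|W\|_{\lambda,\rho,\kappa'},\qquad \|\mathcal N(W)\|_{\lambda,\rho/3,\kappa}\le C_\kappa\|W\|_{\lambda,\rho,\kappa}^2 .$$

*Proof.* This is the standard fermionic tree estimate [15,18]. The tree formula expresses the integral as

$$\sum_{m\ge1}\frac1{m!}\sum_T\int d\mu_T(s)\prod_{ij\in T}\Delta_{ij}\;e^{\frac12\sum_{i,j}s_{ij}\Delta_{ij}}\,W(\psi^1)\cdots W(\psi^m)\Big|_{\psi^i=\psi}. \tag{10}$$

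Here $T$ runs over trees on $m$ vertices, and $\Delta_{ij}$ contracts copies $i$ and $j$ with $G$. Each $\mu_T$ is a probability measure on positive semidefinite matrices with unit diagonal. On $\mathbb Z^2$, Eq. (10) serves as the definition.

The contractions generated by the exponential, called loop lines, form a Pfaffian. By Gram's inequality and (9), it costs at most $b\lambda^{-1/2-|\nu|}$ per field. Summing over the contracted subsets raises the field weight from $\rho/3$ to at most $2\rho/3$.

Attaching $d$ tree lines to a vertex costs $d!(\rho/3)^{-d}$, by Cauchy's estimate in the remaining third of $\rho$. Each tree line is summed, together with its exponential weight, by the second bound in (9). There are $(m-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$. Thus the $m$th term is at most $(C_\kappa\|W\|)^m$. The term $m=1$ is $e^\Delta W$. ∎

Write $\|W\|_n=\sup_{|u|<r/\lambda_n}\|W\|_{\lambda_n,\rho_n,1}$, and let $|W|_n$ be the same norm with $\rho_n/3$ in place of $\rho_n$.

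**Lemma 4.** *For large $B$ and interactions without constant term,*

$$\|(1-\mathrm{loc})W\|_{n+1}\le CB^{-1}|W|_n,\qquad \|\mathrm{loc}\,W\|_{n+1}\le CB|W|_n,$$

*with $C$ independent of $B$ and $n$.*

*Proof.* The change of norm multiplies a term by at most $(3\rho/\rho_n)^mB^{2-m/2-|\nu|}$. This is $O(1/B)$ whenever $m/2+|\nu|\ge3$. Two cases remain.

If $m=4$ and $|\nu|=0$, move all fields to $z_1$ by telescoping along lattice paths. The product of four fields at one point vanishes, since there are only two components. The remainder has one derivative and a coefficient $O(\mathrm{len})$.

If $m=2$ and $|\nu|\le1$, use the discrete Taylor formula and summation by parts. This gives the terms of order zero and one in $k$, plus terms with two derivatives and coefficients $O((1+\mathrm{len})^{2-|\nu|})$.

In both cases the powers of $(1+\mathrm{len})/\lambda_n$ are absorbed by the change of weight from $e^{\mathrm{len}/\lambda_n}$ to $e^{C\,\mathrm{len}/\lambda_{n+1}}$. The remainders are therefore $O(1/B)$.

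Finally, the disc in $u$ shrinks by a factor $B$. The term of order $k^0$ grows by $B$, but its remainder beyond first order in $u$ gains $B^{-2}$ by the Schwarz lemma. The terms of order $k^1$ do not grow, and their $u$-dependent part gains $B^{-1}$. What is left is $\mathrm{loc}\,W$, which grows by at most $CB$. ∎

Define the flow by $W_{n+1}+\varphi_n=e^{\Delta_n}W_n+\mathcal N_n(W_n)$, where $\varphi_n(u)$ is the constant term per site. From now on, constants may depend on $B$.

**Lemma 5.** *For large $M$ there is a real, $\Theta$-invariant $\chi=O(1/M)$, continuous in $t_1,t_3$, such that for all $n$*

$$\|W_n\|_n\le CM^{-1}\lambda_n^{-1/2},\qquad \sup_{|u|<r/\lambda_n}|\varphi_n|\le CM^{-1}\lambda_n^{-5/2}. \tag{11}$$

*Proof.* Write $W_n=A_n+R_n$ with $A_n=\mathrm{loc}\,W_n$. Gaussian convolution changes $A_n$ only by a constant. Omitting constants, a decaying flow is thus a solution of

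$$R_{n+1}=(1-\mathrm{loc})\big[e^{\Delta_n}R_n+\mathcal N_n(W_n)\big],\qquad A_n=-\sum_{i\ge n}\mathrm{loc}\big[e^{\Delta_i}R_i+\mathcal N_i(W_i)\big].$$

By Lemmas 3 and 4, the linear map in the first equation has norm at most $\frac12B^{-1/2}$ for large $B$. Also $\|\mathcal N_n(W)\|_{n+1}\le C\|W\|_n^2$. Local forms satisfy $\|A\|_n\le C\|A\|_i$ for all $i\ge n$.

The initial value $R_0=(1-\mathrm{loc})W$ is $O(1/M)$. Insert a trial sequence into the $\mathcal N_n$, then solve first for the $R_n$ and next for the $A_n$. In the norm $\sup_n\lambda_n^{1/2}\|W_n\|_n$, the result is bounded by $C(M^{-1}+\|\text{trial}\|^2)$. The map is a contraction on a ball of radius $O(1/M)$.

Its fixed point determines $A_0(\chi)=O(1/M)$, analytic in $\chi$ on a ball whose radius is independent of $M$. It remains to solve

$$\tfrac12\psi\chi\psi=A_0(\chi)-\mathrm{loc}\,W .$$

The right side is analytic and $O(1/M)$ on that ball, so it is a contraction by Cauchy's estimate. Both iterations preserve reality, $\Theta$-invariance and continuity in $t_1,t_3$. The bound on $\varphi_n$ follows from Lemma 3. ∎

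We fix this $\chi$. The symmetry $\Theta$ makes $\det D$ even in $k_0$. There is no term of type $ku$ at second order, since $\det(S+m\epsilon)=\det S+m^2$ for symmetric $S$. Hence

$$\det D=a\big[k_0^2+\tau^2\tilde v^2k_1^2+\tau^2\tilde\mu^2u^2\big]+O\big((|k|+|u|)^3\big), \tag{12}$$

where $a=1+O(1/M)$ and $\tilde v,\tilde\mu=2+O(1/M)$.

In the original units $g=V^2/(16t_2t_4)$. The constants of the theorem are

$$V_c=4\sqrt{g_ct_2t_4},\qquad v=4t_4\tilde v,\qquad \mu=t_4\tilde\mu\,g'(V_c),$$

and they have the stated asymptotics.

### E. Finite rings

Let $G^\alpha$ denote the periodization of $G$ with boundary conditions $\alpha$.

**Lemma 6.** *Let $u$ be real with $0<|u|\le r/(2\lambda_{\bar n})$, and let $\ell_*/\lambda_{\bar n}$ be large. Then*

$$\mathcal Z_\alpha=e^{\ell\ell'(\varphi_{\rm an}+\sum_{n<\bar n}\varphi_n)}\;\mathrm{Pf}_\alpha D\;\,\mathbb E_{G^\alpha_{\ge\bar n}}e^{\pi W_{\bar n}+\mathcal E_{\bar n}},\qquad \|\mathcal E_{\bar n}\|_{\lambda_{\bar n},\rho,0}\le Ce^{-\gamma\ell_*/\lambda_{\bar n}}. \tag{13}$$

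*Proof.* On the torus the first integral in (9) becomes a Riemann sum. We left a factor two to spare in $b$, so Lemma 3 holds there with unweighted norms.

Apply (10) to $\pi W_n$ with covariance $G_n^\alpha$. Unfold each tree line onto the plane, absorbing its sum over images into the position of the attached subtree. The result is the periodization of the plane expansion, except that the loop lines carry $G^\alpha_n$ in place of $G_n$. By (9),

$$|G_n^\alpha(z)-G_n(z)|\le C\lambda_n^{-1}e^{(|z|-\ell_*/2)/\lambda_{n+1}},$$

and the same holds for derivatives, with the corresponding powers of $\lambda_n$.

Interpolate linearly between the two loop covariances. Gram's bound is preserved. Differentiating in the interpolation parameter selects one pair of fields and produces the difference above. Their distance is at most the length of the unfolded tree, so $e^{|z|/\lambda_{n+1}}$ is absorbed by the weights. The choice of the pair costs a factor that is polynomial in the number of fields, and this is absorbed by Cauchy's estimate as before.

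The torus map is also Lipschitz, by analyticity. Therefore

$$\|\mathcal E_{n+1}\|\le C\|\mathcal E_n\|+Ce^{-\ell_*/(2\lambda_{n+1})}.$$

Iterating from Lemma 2 proves (13). ∎

For real parameters, $\mathrm{Pf}_\alpha D$ is, up to a fixed orientation, the product of $\det D(k)>0$ over pairs $\{k,-k\}$ and of $D_{12}(k)$ over momenta with $k=-k$. Only the factor at $k=0$ can change sign, and it does so at $u=0$. The signs are thus those of the Ising chain: $\mathrm{Pf}_\alpha D>0$, except that $\mathrm{Pf}_{PP}D<0$ for $u>0$.

### F. Gapped phases and the order of the transition

Fix a small real $u\ne0$, and choose $\bar n\ge1$ by $r/(2B)<\lambda_{\bar n}|u|\le r/2$. By (12),

$$\mathrm{Re}\det D(k;u')\ge\gamma(|\mathrm{Re}\,k|^2+u^2)\qquad\text{when } |u'-u|,\ |\mathrm{Im}\,k|\le\gamma|u|.$$

Hence $G_{\ge\bar n}$ satisfies (9) with a smaller fixed $\kappa$, and one more application of Lemma 3 integrates out the remaining field. This gives a constant $\varphi_{\rm IR}=O(|u|^{5/2})$ per site, analytic in $|u'-u|<\gamma|u|$.

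Define $\tilde e$ by

$$-\tau\tilde e(u)=\varphi_{\rm an}+\frac12\int\frac{d^2k}{(2\pi)^2}\ln\det D+\sum_{n<\bar n}\varphi_n+\varphi_{\rm IR}. \tag{14}$$

The proof of Lemma 6 applies to this last step as well. Moreover, $\ln\det D$ is analytic in a strip of width $\gamma|u|$, so its Riemann sums converge exponentially. Consequently

$$e^{\beta\ell\tilde e}\mathcal Z_\alpha=\mathrm{sign}(\mathrm{Pf}_\alpha D)+O\big(\ell\ell'e^{-\gamma|u|\ell_*}\big). \tag{15}$$

**Proof of (ii).** We extract the spectrum from the traces, as in Ref. [19]. By (5) and (15), the trace of $e^{-\beta(H-\ell\tilde e)}$ tends to $1$ in the even sector. In the odd sector it tends to $0$ for $u<0$ and to $1$ for $u>0$.

Take $\ell'=\lfloor\ell/2\rfloor$ and $x_i=e^{-\tau\ell'(E_i-\ell\tilde e)}$, and use (15) for both $\ell'$ and $2\ell'$. In each sector, $\sum x_i$ and $\sum x_i^2$ equal the same value, $0$ or $1$, up to an error $\delta'=O(\ell^2e^{-\gamma|u|\ell'})$.

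If that value is $0$, every $x_i$ is $O(\delta')$. If it is $1$, then $\max x_i\ge\sum x_i^2/\sum x_i=1-O(\delta')$, and all other $x_i$ are $O(\delta')$. Taking logarithms proves (ii). It also shows that $\tilde e$ is the ground-state energy per cell.

**Proof of (i).** Equation (14) shows analyticity for $u\ne0$. By (11) and Cauchy's estimate,

$$|\varphi_n''|\le C\lambda_n^{-1/2},\qquad |\varphi_{\rm IR}''|\le C|u|^{1/2}.$$

These terms contribute $O(1)$ to $\tilde e''$. Their first derivatives converge to $\sum_n\varphi_n'(0)$ from both sides of $u=0$.

The first derivative of the integral in (14) is continuous. By (12), its second derivative is

$$\int\frac{d^2k}{(2\pi)^2}\frac{2\tau^2\tilde\mu^2}{k_0^2+\tau^2\tilde v^2k_1^2+\tau^2\tilde\mu^2u^2}+O(1)=\frac{\tau\tilde\mu^2}{\pi\tilde v}\ln\frac1{|u|}+O(1).$$

The energy density is continuous because it is concave in $V$. It is therefore $C^1$, and

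$$\tilde e''=-\frac{\tilde\mu^2}{2\pi\tilde v}\ln\frac1{|u|}+O(1).$$

Returning to $V$ and to the energy per site gives (4).

### G. Critical spectrum

Now let $u=O(1/\ell)$, and let $\ell'/\ell$ stay in a compact subset of $(0,\infty)$. We take $u\neq0$. The estimates are uniform and extend to $u=0$ by continuity.

Apply Lemma 6 with $\lambda=\lambda_{\bar n}$ within a factor $B$ of $\ell^{9/10}$. The terms of (14) that are missing from (13) contribute $O(\ell^2\lambda^{-5/2})=O(\ell^{-1/4})$ to the exponent.

**The remaining interaction.** Summing (7) over the whole torus gives a submultiplicative norm. In this norm, $\pi W_{\bar n}+\mathcal E_{\bar n}$ is also $O(\ell^2\lambda^{-5/2})$. Apart from the mode $k=0$, the covariance $G^\alpha_{\ge\bar n}$ obeys the Gram bound in (9). Thus the expectation in (13) is $1+O(\ell^{-1/4})$ for $\alpha\ne PP$.

For $\alpha=PP$, the zero mode adds a covariance of rank two, with an amplitude $\xi=O(1/|u|)$. The expectation is an affine function of $\xi$. For $|\xi|\le\ell$ the zero mode adds only $O(1/\ell)\ll1/\lambda$ to the Gram sum, so the same estimate holds. For general $\xi$, the expectation is therefore

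$$1+O\Big(\ell^{-1/4}\big(1+|\ell u|^{-1}\big)\Big). \tag{16}$$

**The Pfaffian.** Let $D'$ be the matrix (6) for the solvable chain

$$H'=\tfrac12\tilde v\,H_I(1+\tilde\mu u/\tilde v).$$

By (12), the function $\Xi=\ln[\det D/(a\det D')]$ satisfies $|\nabla_k^i\Xi|\le C(|k|+|u|)^{1-i}$ for $i\le4$.

Decompose $\Xi$ smoothly into dyadic shells $|k|\approx\varrho\ge1/\ell$ and a central part. By Poisson summation and four integrations by parts, a shell contributes $O(\varrho^{-1}\ell^{-2})$ to

$$\sum_k\Xi-\ell\ell'\int\frac{d^2k}{(2\pi)^2}\,\Xi .$$

The central part contributes $O(1/\ell)$. The whole difference is thus $O(1/\ell)$. After division by their bulk factors, $\mathrm{Pf}_\alpha D$ and $\mathrm{Pf}_\alpha D'$ agree up to a factor $1+O(1/\ell)$, including the sign.

**Proof of (iii).** Let primes denote quantities for $H'$. The numbers $e^{\beta\ell\tilde e'}\mathcal Z'_\alpha$ are bounded. For $\alpha=PP$ the number is $O(|\ell u|)$, because the zero mode supplies a factor $2\sinh(\beta\tilde\mu|u|/2)$. This cancels the singular factor in (16). For all four boundary conditions we conclude that

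$$e^{\beta\ell\tilde e}\mathcal Z_\alpha=e^{\beta\ell\tilde e'}\mathcal Z'_\alpha+O(\ell^{-1/4}). \tag{17}$$

By (5), in each parity sector the Laplace transform of the counting measure of $\ell(E_i-\ell\tilde e)/\tilde v$ converges to that of (3), with $s=\lim\ell\tilde\mu u/\tilde v$. The admissible arguments $\tilde v\tau\ell'/\ell$ become dense in $(0,\infty)$, and convexity extends the convergence to every positive argument. The continuity theorem for Laplace transforms then gives convergence of each level, with multiplicity. This proves (iii).

### H. Filling and identification of the phases

First let $t_1=t_3=0$. Number the dimers by $i$, with hoppings $t^{(i)}$ alternating between $t_2$ and $t_4$. Let $d_i=1$ if dimer $i$ is empty or doubly occupied, and $d_i=0$ otherwise. The $d_i$ are conserved, and up to a constant

$$H=\sum_i\big[2Kd_i-t^{(i)}(1-d_i)\sigma_i^x-K(1-2d_i)\sigma^z_i\sigma^z_{i+1}\big]. \tag{18}$$

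Consider a sector containing a defect $i$. By the Perron-Frobenius theorem, making all couplings ferromagnetic and restoring all other transverse fields cannot raise its ground-state energy. Restoring the last field lowers it by at least $t^{(i)}-2K$, as one sees from a trial state with $\sigma_i^x=1$. The defect also costs $2K$. Every sector with defects therefore lies at least $t_4$ above the ground state, and all lower levels have $N=L/2$.

For general $t_1,t_3$, scale both to zero along a straight line. Keep $u$ fixed in case (ii), and keep the scaling variable fixed in case (iii). The constants $V_c,v,\mu$ vary continuously, and all estimates are uniform along this path.

Choose a threshold inside the gap in case (ii), or between two consecutive values of (3) in case (iii). For large $L$ no level crosses it. The spectral projection below the threshold is then continuous and commutes with $N$, so its rank in each particle-number sector is constant. All levels below the threshold are half filled. This completes the proof of the theorem. ∎

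The same gapped path identifies the phases. Without defects, (18) is an Ising chain with alternating fields, whose gap closes only at $K^2=t_2t_4$ [20].

- Below this point, the chain is connected through gapped Hamiltonians to the $V=0$ product of dimers on the $t_2$ and $t_4$ bonds. That state is the fully dimerized TI.
- Above it, the $Z_j$ have long-range order, which is the CDW.

The path preserves particle number and particle-hole symmetry. In the usual sense of adiabatic connection, $V<V_c$ is thus the TI and $V>V_c$ is the CDW.

## V. Conclusions

We have proved that the CDW transition of the spinless SSH4 chain with one dominant hopping is a second-order Ising transition. On the line $t_1=t_3=t_4=1$ of Ref. [3], for large $t_2$,

$$V_c\simeq4\sqrt{t_2},\qquad e''(V)\simeq-\frac1{16\pi t_2}\ln\frac1{|V-V_c|},$$

and the central charge is exactly $1/2$. The TI-CDW boundary therefore cannot be of third order along its whole length. The limit $(E_2-E_0)/(E_1-E_0)\to8$ at $V_c$ gives a test that requires no fitting of the velocity.

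The required size of $t_2/t_4$ is not computed, and we make no claim about the point $t_2=1.6$ studied numerically. The proof does not cover the ordinary SSH chain or the spinful SSH4 model. The dimension $1/8$ is obtained from the spectrum, and we have not derived the corresponding power law for the CDW order parameter.
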